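\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{(\mathscr SW_p^\ell,L_\nu^q)}

\begin{document}

\title[Kolmogorov diameters via packings of annuli]{Two-sided estimates for Kolmogorov diameters via packings of annuli and applications to polyharmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

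\begin{abstract}
Let $\nu$ be any finite Borel measure on the $m$-dimensional unit cube, $1<p<\infty$, $1\le q<\infty$ and $\ell p>m$. We determine every Kolmogorov diameter of the unit sphere of $W_p^\ell$ in $L_\nu^q$ by an explicit packing problem, up to constant factors in value and index that do not depend on $\nu$. For $q\le\max\{p,2\}$, an analogue in terms of local embedding constants holds for every compact embedding, with no condition on $\ell p$. For larger $q$ this analogue is false in general, but holds up to a subpolynomial factor. We deduce the exact lower approximation order without regularity assumptions, and two-sided eigenvalue estimates for polyharmonic operators in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

We first fix the notation. Throughout, $m,\ell\in\N$, $1<p<\infty$, $1\le q<\infty$, and
\[
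\alpha:=\ell-m/p,\qquad \varrho:=q\alpha .
\]
We write $\Lambda$ for Lebesgue measure, $\Q:=(0,1]^m$ and $|\nabla_\ell u|:=(\sum_{|\gamma|=\ell}|D^\gamma u|^2)^{1/2}$. The Sobolev space $W_p^\ell=W_p^\ell(\Q)$ has the norm $\|u\|_{L^p(\Q)}+\|\nabla_\ell u\|_{L^p(\Q)}$. For a bounded open set $\Omega\subset\R^m$, let $W_0(\Omega)$ be the completion of $\mathcal C_c^\infty(\Omega)$ in the norm $\|u\|:=\|\nabla_\ell u\|_p$; its elements are extended by zero. Unless stated otherwise, constants $C$ and those implied by $\lesssim$ and $\asymp$ depend only on $m,\ell,p,q$. Constants occurring in an index are integers.

For a subset $K$ of a normed space $V$, the \emph{Kolmogorov diameters} are
\[
d_n(K,V):=\inf_{\dim V_n\le n}\ \sup_{x\in K}\ \inf_{y\in V_n}\|x-y\|_V,
\]
where $V_n$ runs through subspaces of $V$. The limit superior and limit inferior of $\log d_n(K,V)/\log n$ are the \emph{upper} and \emph{lower approximation orders} $\overline{\mathbf{ord}}(K,V)$ and $\underline{\mathbf{ord}}(K,V)$. With $\mathscr SX$ the unit sphere of $X$, we put $d_n(T):=d_n(T\mathscr SX,V)$ for an operator $T\colon X\to V$.

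Let $\nu\neq0$ be a finite Borel measure on $\Q$, let $\mathcal D_k$ consist of the half-open dyadic subcubes of $\Q$ of side $2^{-k}$, and let $\mathcal D:=\bigcup_{k\ge0}\mathcal D_k$. The $L^q$-spectrum of $\nu$ and its critical value are
\[
\beta_\nu(s):=\limsup_{k\to\infty}\frac{\log\sum_{Q\in\mathcal D_k}\nu(Q)^s}{\log 2^k},\qquad
s_\varrho:=\inf\{s>0:\beta_\nu(s)<\varrho s\}\in[0,\infty].
\]

For $\varrho>0$ and $p\le q$, Birman and Solomjak \cite{BS} proved that $d_n\SW=O(n^{-\ell/m+1/p-1/q})$, and Borzov \cite{Bo} replaced $O$ by $o$ for singular $\nu$. In the same range, the main theorem of Kesseb\"ohmer and Niemann \cite{KN1} states that
\begin{equation}\label{eq:KN}
\overline{\mathbf{ord}}\SW\le-1/(qs_\varrho).
\end{equation}
Kesseb\"ohmer and Wiegmann \cite{KW} then computed the upper order for all $1\le p,q\le\infty$ with $\ell p>m$, for $\nu$ supported in the open cube. For $q<\infty$ they obtained bounds on the lower order, which meet under a regularity assumption on $\nu$. Two-sided estimates for arbitrary measures go back to Oleinik \cite{Ol}, who showed by examples that his estimates have the right order for strongly singular measures.

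Our aim is to determine the diameters themselves, for every $n$ and every measure, and then to remove the assumption $\varrho>0$. There are three cases:
\begin{itemize}
\item[(I)] $q<p$. Here $1/r:=1/q-1/p$.
\item[(II)] $p\le q\le\max\{p,2\}$.
\item[(III)] $q>\max\{p,2\}$. Here $\theta:=\min\bigl\{1,\frac{1/p-1/q}{1/2-1/q}\bigr\}$, $r:=q/\theta$ and $M_n:=\lceil n^{q/2}\rceil$.
\end{itemize}
Families $w$ of non-negative weights will be arranged so that $w_1\ge w_2\ge\dots$, and finite families are padded with zeros. In the three cases we set, respectively,
\[
\|w\|_{(n)}:=\|w\|_r,\qquad \|w\|_{(n)}:=w_1,\qquad
\|w\|_{(n)}:=\Bigl(\frac1{M_n}\sum_{k\le M_n}w_k^r\Bigr)^{1/r},
\]
and in each case
\[
\Psi_n(w):=\bigl\|(\min\{w_k,w_n\})_k\bigr\|_{(n)}.
\]

Write $A(z;R,R'):=\{x\in\R^m:R<|x-z|<R'\}$ for $0<R<R'$. These sets, together with the open balls $B(z,R)$, are called \emph{annuli}. A \emph{cell} is an annulus of one of the following two types:
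\begin{itemize}
\item[(a)] a ball $B(z,2R)$, with \emph{weight} $R^\alpha\nu(B(z,R))^{1/q}$;
\item[(b)] only if $\alpha\in\N$, a set $A(z;2^{-L}R,2^{2L}R)$, $L\in\N$, with \emph{weight}
\[
L^{1-1/p}\Bigl(\int_{R\le|x-z|<2^LR}|x-z|^\varrho\,\mathrm d\nu(x)\Bigr)^{1/q}.
\]
\end{itemize}
Our key quantity is
\[
\mathfrak P_n:=\sup\{\Psi_n(w): w\text{ lists the weights of finitely many disjoint cells}\}.
\]

\begin{thm}\label{thm:main}
Let $\varrho>0$. There is $C=C(m,\ell,p,q)$ such that for every finite Borel measure $\nu$ on $\Q$ and every $n\in\N$,
\[
\mathfrak P_{Cn}\le C\,d_n\SW\qquad\text{and}\qquad d_{Cn}\SW\le C\,\mathfrak P_n .
\]
\end{thm}

For instance, in case (II) with $\alpha\notin\N$, the number $\mathfrak P_n^q$ is the supremum of $\min_iR_i^\varrho\,\nu(B(z_i,R_i))$ over all choices of $n$ balls with disjoint doubles.

\begin{rem}
The factor in the index cannot be omitted. Take $m=1$, $\ell=p=q=2$, and unit atoms at $1/3$, $1/3+\delta$, $2/3$, $2/3+\delta$. As $\delta\to0$, any $y\in\R^4$ can be interpolated with norm $\lesssim|y|/\delta$, so $d_3\gtrsim\delta$. However, $\mathfrak P_3\lesssim\delta^{3/2}$.

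Cells of type (b) cannot be omitted either. Let $\alpha\in\N$, $p=q$ and $\nu=\sum_{k\le K}2^{k\varrho}\delta_{x_k}$ with $|x_k-z|=2^{-k}$. Every cell of type (a) that does not contain $z$ has weight $\lesssim1$, whereas $\mathfrak P_n\to\infty$ as $K\to\infty$ for each $n$.
\end{rem}

We now allow $\varrho$ to have either sign. Let $\Omega$ be a bounded open set, and let $\nu$ be a Radon measure on $\Omega$ for which the identity on $\mathcal C_c^\infty(\Omega)$ extends to a compact operator $\iota\colon W_0(\Omega)\to L_\nu^q$. For open $U$, let $e(U)$ be the norm of $\iota$ on $W_0(U\cap\Omega)$, and put
\[
\mathfrak E_n:=\sup\{\Psi_n((e(A_i))_i):A_1,\dots,A_N\text{ disjoint annuli},\ N\in\N\}.
\]
By restriction and extension, the choice $\Omega=(-1,2)^m$ covers the embeddings of $W_p^\ell$, up to constants.

\begin{thm}\label{thm:general}
Whenever $\iota$ is compact, we have for all $n\in\N$
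\[
\mathfrak E_{Cn}\le C\,d_n(\iota),\qquad
d_{Cn}(\iota)\le\begin{cases}C\,\mathfrak E_n&\text{in cases (I), (II)},\\ Ce^{C\sqrt{\log n}}\,\mathfrak E_n&\text{in case (III)},\end{cases}
\]
with $C=C(m,\ell,p,q)$. In case (III) the additional factor cannot in general be replaced by a constant.
\end{thm}

Example~\ref{ex:log} shows that a factor $(\log n)^{1/q}$ can occur. We do not determine the optimal factor in case (III), and we do not treat $p\in\{1,\infty\}$ or $q=\infty$.

By Theorem~\ref{thm:general}, both approximation orders of every compact embedding are those of $(\mathfrak E_n)$. Under a mild condition they can be read off from dyadic cubes. Put $\mathfrak J(Q):=\Lambda(Q)^{\varrho/m}\nu(Q)$, let $\tau$ be the non-increasing rearrangement of $(\mathfrak J(Q)^{1/q})_{Q\in\mathcal D}$, and set
\[
\underline h:=\liminf_{t\searrow0}\frac{\log\card\{Q\in\mathcal D:\mathfrak J(Q)\ge t\}}{-\log t}.
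\]
For $\varrho>0$ this is the lower partition entropy of \cite{KN2}. We use the convention $1/0=\infty$.

\begin{thm}\label{thm:orders}
Let $\nu\ne0$ be a finite Borel measure on $\Q$ such that $\omega:=1/(qs_\varrho)>\max\{0,1/q-1/p\}$; this always holds if $\varrho>0$. Then $W_p^\ell$ embeds compactly in $L^q_\nu$, and
\[
\underline{\mathbf{ord}}\SW=\liminf_{n\to\infty}\frac{\log\Psi_n(\tau)}{\log n}.
\]
In case (II) this equals $-1/(q\underline h)$. Moreover,
\[
\overline{\mathbf{ord}}\SW=\begin{cases}-\omega+1/q-1/p&\text{in case (I)},\\-\omega&\text{in case (II)},\\
-\min\{\omega+1/\max\{p,2\}-1/q,\ q\omega/2\}&\text{in case (III)}.\end{cases}
\]
\end{thm}

For $\varrho>0$ we have $\omega>1/q$, so the first term in the minimum is the smaller one. We then recover \eqref{eq:KN} and the upper orders found in \cite{KW}. What Theorem~\ref{thm:orders} adds to these works is the lower order and the range $\varrho\le0$.

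In Section~\ref{sec:poly} we apply the results to polyharmonic operators. Their eigenvalue counting function turns out to be comparable to a packing number of annuli, for every order, dimension and bounded domain.

The main tool, proved in Section~\ref{sec:cover}, turns a bound on packings by annuli into a covering by annuli. Several ingredients have well-known precedents. Disjoint annuli were used for eigenvalue bounds by Grigor'yan, Netrusov and Yau \cite{GNY}, following Korevaar, and dyadic rings were used for adaptive approximation in \cite{CDPX}. Logarithmically wide annuli as in (b) are familiar from planar Schr\"odinger operators, see \cite{Sh}. The piecewise polynomial approximation is that of \cite{BS}. The reduction to sequence spaces is the discretisation method of Ismagilov, Maiorov, Kashin and Gluskin, also used in \cite{KW}.

\section{Optimal coverings}\label{sec:cover}

The \emph{double} of an annulus is defined by $2B(z,R):=B(z,2R)$ and $2A(z;R,R'):=A(z;R/2,2R')$. An annulus is \emph{dyadic} if it is a ball or if both radii are integer powers of $2$. A family of sets is \emph{almost disjoint} if it splits into at most $C$ pairwise disjoint subfamilies.

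\begin{prop}\label{prop:cover}
Let $n\in\N$, and let each annulus be declared good or bad in such a way that
\begin{enumerate}
\item an annulus containing a bad annulus is bad;
\item for some $R_0>0$, all balls of radius at most $R_0$ are good;
\item every disjoint family of bad annuli has at most $n$ members.
\end{enumerate}
Then every bounded set $\Omega$ can be covered by $\lesssim n$ dyadic annuli whose doubles are good and almost disjoint. The constants depend only on $m$.
\end{prop}

\begin{proof}
\emph{Step 1: centres.} If no ball is bad, one ball suffices. Otherwise select bad balls successively, each disjoint from the earlier ones and of radius at most twice the infimum of the radii available at that stage. This stops after at most $n$ steps. Let $Z$ be the set of centres and $d(x):=\dist(x,Z)$. A bad ball $B(x,R)$ meets a selected ball, and the first one it meets has radius at most $2R$. Thus $d(x)<3R$, and so
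\begin{equation}\label{eq:good}
B(x,R)\text{ is good whenever }3R\le d(x).
\end{equation}

\emph{Step 2: nodes.} Enumerate $Z$ in farthest-point order (cf.\ \cite{Go}): $z_1$ is arbitrary, and $z_k$ maximises the distance $\delta_k$ to $\{z_1,\dots,z_{k-1}\}$. With $\delta_1:=\infty$, the sequence $(\delta_k)$ is non-increasing. For $j\in\Z$ let $Z_j:=\{z_k:\delta_k\ge2^j\}$. This set is $2^j$-separated, and every point of $Z$ has distance less than $2^j$ from it.

A \emph{node} is a pair $(z,j)$ with $z\in Z_j$. It is \emph{crowded} if $|z-z'|\le2^{j+12}$ for some $z'\in Z_j\setminus\{z\}$, and \emph{isolated} otherwise. In the crowded case, let $z_k$ be the later of $z,z'$. Then $2^j\le\delta_k\le2^{j+12}$ and $|z-z_k|\le2^{j+12}$. For given $k$ this leaves at most $13$ values of $j$, and $\lesssim1$ points $z$ for each. Hence there are $\lesssim n$ crowded nodes.

\emph{Step 3: isolated nodes.} For a finite interval $I\subset\Z$ put
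\[
A_{z,I}:=A(z;2^{\min I+2},2^{\max I+5}),\qquad A_{z,j}:=A_{z,\{j\}}.
\]
Then $A_{z,I}=\bigcup_{j\in I}A_{z,j}$, and likewise for the doubles. If $(z,j)$ is isolated, each point of $Z$ is within distance $2^j$ of $z$ or farther than $2^{j+12}-2^j$ from $z$. So $2^j<d<2^{j+6}$ on $2A_{z,j}$.

Suppose that $(z,j)$ and $(z',j')$ are isolated, $j'\le j$, and that $2A_{z,j}$ meets $2A_{z',j'}$. Then $j\le j'+5$ and $|z-z'|<2^{j+7}\le2^{j'+12}$. Since both points lie in $Z_{j'}$, we get $z=z'$.

Now consider finitely many pairs $(z,I)$ consisting of isolated nodes, such that the intervals belonging to the same $z$ are disjoint. Take every fifth interval, in increasing order, for each $z$. This shows that
\begin{equation}\label{eq:five}
\text{the sets }2A_{z,I}\text{ split into five disjoint families.}
\end{equation}

\emph{Step 4: the covering.} First take the balls $B(z,R_0/2)$, $z\in Z$. Their doubles are good and disjoint. For each remaining $x\in\Omega$, define $j$ by $2^{j+3}\le d(x)<2^{j+4}$. These $j$ lie in a finite interval $J\subset\Z$. Some $z\in Z_j$ satisfies $|x-z|<2^{j+5}$, so that $x\in A_{z,j}$. Assign $x$ to this node.

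For each $z$, split the set of $j\in J$ for which $(z,j)$ is an isolated node into maximal intervals. By Step 2 there are $\lesssim n$ such intervals in total. From each of them, repeatedly cut off the shortest initial interval $I$ for which $2A_{z,I}$ is bad, as long as there is one, and \emph{mark} its last node. By \eqref{eq:five} and (3), at most $5n$ nodes are marked. Deleting them leaves $\lesssim n$ pairs $(z,I)$ with $2A_{z,I}$ good. Add these $A_{z,I}$ to the covering. Their doubles are almost disjoint by \eqref{eq:five}.

It remains to cover the points assigned to the $\lesssim n$ crowded or marked nodes. For each $j$, choose a maximal $2^j$-separated subset of those points assigned to such nodes of level $j$, and add the balls $B(x,2^j)$ centred at the chosen points. Each node contributes $\lesssim1$ balls, and their doubles are good by \eqref{eq:good}. On $B(x,2^{j+1})$ we have $6\cdot2^j<d<18\cdot2^j$, so two doubles can meet only if their levels differ by at most one. Each double therefore meets $\lesssim1$ others, and greedy colouring shows that they are almost disjoint.
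\end{proof}

\subsection{Localisation}

Let $\kappa$ be the dimension of the space of polynomials on $\R^m$ of degree less than $\ell$.

\begin{lem}\label{lem:local}
Let $\iota\colon W_0(\Omega)\to L_\nu^q$ be bounded, and let $A_1,\dots,A_N$ be annuli with almost disjoint doubles. There are linear maps $E_i\colon W_0(\Omega)\to W_0(\Omega\cap2A_i)$ such that
\[
\sum_i\|E_iu\|^p\lesssim\|u\|^p
\]
and each $\one_{A_i}(\iota-\iota E_i)$ has rank at most $4\kappa$. In particular, if $F\subset\Omega$ is partitioned into Borel sets $F_i\subset A_i$, then
\begin{equation}\label{eq:split}
\one_F\iota=S+\sum_i\one_{F_i}\iota E_i,\qquad\operatorname{rank}S\le4\kappa N.
\end{equation}
\end{lem}

\begin{proof}
Let $A=A_i=A(z;R,R')$; for a ball, omit the inner shell in what follows. Choose $\varphi\in\mathcal C_c^\infty(2A)$ equal to $1$ on $A$, with $k$-th derivatives $\lesssim R^{-k}$ on $A(z;R/2,R)$ and $\lesssim R'^{-k}$ on $A(z;R',2R')$ for $k\le\ell$. These two shells have at most four components, each similar to a fixed Lipschitz domain. Let $Y\subset W_0(\Omega)$ consist of the functions that are orthogonal, on each component, to all polynomials of degree less than $\ell$. Its codimension is at most $4\kappa$. The Leibniz rule and the Poincar\'e inequality give
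\[
\|\varphi u\|\lesssim|u|_A:=\|\nabla_\ell u\|_{L^p(2A)},\qquad u\in Y.
\]

Let $V$ be the normed quotient of $W_0(\Omega)$ defined by the seminorm $|\cdot|_A$. The map $u\mapsto\varphi u\in W_0(\Omega\cap2A)$ extends by continuity to the closure of the image of $Y$ in $V$. This closed subspace has codimension at most $4\kappa$. Lifting an Auerbach basis of the quotient by it gives a projection onto it of norm $\lesssim1$.

By composition we obtain $E_i$ with $\|E_iu\|\lesssim|u|_A$ for all $u$, and $E_iu=\varphi u$ for $u\in Y$. Thus $\one_A(\iota-\iota E_i)$ vanishes on $Y$. Finally, $\sum_i|u|_{A_i}^p\lesssim\|u\|^p$ by almost disjointness.
\end{proof}

\section{Approximation order}

We use freely that $d_{n+k}(S+T)\le d_n(S)+d_k(T)$ and $d_n(RTS)\le\|R\|d_n(T)\|S\|$. Saying that an operator \emph{factors through} $T$ means that it equals $RTS$ with $\|R\|,\|S\|\lesssim1$.

\subsection{Diagonal operators}

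Both $\|w\|_{(n)}$ and $\Psi_n(w)$ are non-decreasing in $w$ and non-increasing in $n$. Let $\psi_n$ be the $\|\cdot\|_{(n)}$-norm of a sequence of $n$ ones, that is, $n^{1/r}$, $1$ or $(n/M_n)^{1/r}$ in the three cases. Then
\begin{equation}\label{eq:psi}
\psi_nw_n\le\Psi_n(w),\qquad\|w\|_{(n)}\le\psi_nw_1+\Psi_n(w).
\end{equation}
If $w$ is the union of $H$ families $w^1,\dots,w^H$, then
\begin{equation}\label{eq:merge}
\Psi_{Hn}(w)\le2H\max_h\Psi_n(w^h).
\end{equation}
Indeed, $w_{Hn}\le t:=\max_hw_n^h$. So the left side is at most $\sum_h\|\min\{w^h,t\}\|_{(n)}$, and \eqref{eq:psi} applies.

For finitely supported $w$, let $\Delta_w\colon\ell_p\to\ell_q$ be multiplication by $w$. We need three known facts; for the first two see \cite[Chapter VI]{Pi}, and for the third \cite{PT}.
\begin{itemize}
\item[(F1)] If $q\le p$ and $1/r=1/q-1/p$, then $d_n(\Delta_w)=\|(w_k)_{k>n}\|_r$.
\item[(F2)] The identity $\ell_1^{2n}\to\ell_2^{2n}$ has $d_n=2^{-1/2}$.
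\item[(F3)] Every operator $T$ from $\ell_2^N$ to a Banach space satisfies $d_n(T)\le Cn^{-1/2}(\E\|Tg\|^2)^{1/2}$. Here $g$ is a standard Gaussian vector and $C$ is absolute.
\end{itemize}

\begin{lem}\label{lem:diag}
For finitely supported $w$ and $n\in\N$,
\[
\Psi_{Cn}(w)\lesssim d_n(\Delta_w),\qquad d_{2n}(\Delta_w)\lesssim\Psi_n(w).
\]
In case (III) we also have, for all $n\ge0$,
\begin{equation}\label{eq:diag}
d_n(\Delta_w)\lesssim(n+1)^{-\theta/2}\|w\|_r.
\end{equation}
\end{lem}

\begin{proof}
\emph{Upper bounds.} In \eqref{eq:diag} we may assume $n\ge1$ and discard zero weights. For $p\le2$ it follows from (F3). For $p>2$, put $\eps:=n^{-\theta/2}\|w\|_r$ and $t_k:=(\eps/w_k)^{q/(q-p)}$, and let $\|x\|_p\le1$. The coordinates with $|x_k|\le t_k$ contribute at most $\eps$ to $\|\Delta_wx\|_q$. The others satisfy $\sum|x_k|^2t_k^{p-2}\le1$. Their image therefore lies in the image of the Euclidean unit ball under multiplication by $w_kt_k^{1-p/2}=\eps(w_k/\eps)^{1/\theta}$. By (F3),
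\[
d_n(\Delta_w)\lesssim\eps+n^{-1/2}\eps^{1-1/\theta}\|w\|_r^{1/\theta}=2\eps .
\]
Applying \eqref{eq:diag} to the first $M_n$ coordinates, and bounding the rest in norm by $w_{M_n}$, gives $d_n(\Delta_w)\lesssim\|w\|_{(n)}$. In cases (I) and (II) this holds because $\|\Delta_w\|=\|w\|_{(n)}$. Truncating $w$ at $w_n$ changes $\Delta_w$ by an operator of rank at most $n$, so $d_{2n}(\Delta_w)\lesssim\Psi_n(w)$.

\emph{Lower bounds.} In cases (I) and (II), (F1) and (F2) give $\Psi_{2n}(w)\lesssim d_n(\Delta_w)$. In case (III) we use a weighted form of Gluskin's averaging argument \cite{Gl}. Let $c:=4^{-2/(q-2)}$, $N:=\lceil4/c^2\rceil n$ and $M:=M_N$. We may normalise so that $\Psi_N(w)^r=2$. Put
\[
v_k:=\min\{w_k,w_N\},\quad I:=\{k\le M:v_k\ge1\},\quad\Sigma:=\sum_{k\in I}v_k^r,\quad\pi_k:=v_k^r/\Sigma,
\]
and work in $\R^I$, with products taken coordinatewise. We have $M\le\Sigma\le2M$. The first $N$ of the $v_k$ are equal and maximal, so $\pi_k\le1/N$ and $v_k^r\le4N^{q/2-1}$.

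Let $h_k:=1$ if $p\le2$, and $h_k:=v_k^{-q/(q-p)}$ if $p>2$. Then $1\le h_k^{-p}\le(v_k^r)^{2/(q-2)}\le N/c$. Hence there are independent symmetric random variables $\xi_k\in\{0,\pm1\}$ with $\E|\xi_k|=c\pi_kh_k^{-p}$. Define
\[
x_k:=h_k\xi_k,\qquad\zeta_k:=h_k^{p-1}\xi_k/v_k,\qquad
a_k^2:=\pi_kh_k^{p-2}v_k^{-2}=\Sigma^{-2/q}\pi_k^{1-2/q}.
\]
The variable $W:=\|x\|_p^p$ satisfies $\E W=c$, $\E W^2\le2$ and $\|\zeta\|_{q'}^{q'}\le W$, where $1/q+1/q'=1$. Furthermore,
\[
\E\langle\zeta,vx\rangle=c,\qquad\E\zeta_k^2=ca_k^2,\qquad\E\|avx\|_2^2=c\sum\pi_k^2\le1/N,
\]
and H\"older's inequality gives $\|af\|_2\le N^{-1/2}\|f\|_q$ for all $f\in\R^I$.

Let $\eps>d_n(\Delta_w)$. There are a subspace $V\subset\R^I$ of dimension at most $n$ and vectors $y=y(x)\in V$ with $\|vx-y\|_q\le\eps\|x\|_p$. Therefore
\[
\E\langle\zeta,y\rangle\ge c-\eps\,\E W^{1/p+1/q'}\ge c-2\eps,\qquad
(\E\|ay\|_2^2)^{1/2}\le N^{-1/2}(1+2\eps).
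\]
Let $\Pi$ be the orthogonal projection onto $aV$. Then $\langle\zeta,y\rangle=\langle\Pi(\zeta/a),ay\rangle$ and $\E\|\Pi(\zeta/a)\|_2^2=c\operatorname{tr}\Pi\le n$. By the Cauchy--Schwarz inequality,
\[
c-2\eps\le\sqrt{n/N}\,(1+2\eps)\le c/2+\eps .
\]
Thus $\eps\ge c/6$.
\end{proof}

For a cube or ball $Q$, let $P_Qu$ be the polynomial of degree less than $\ell$ that has the same moments on $Q$ as $u$ up to order $\ell-1$. We recall the standard estimates
\begin{equation}\label{eq:poincare}
\begin{gathered}
\|P_Qu\|_{L^\infty(Q)}\lesssim\Lambda(Q)^{-1}\|u\|_{L^1(Q)},\\
\|u-P_Qu\|_{L^t(Q)}\lesssim(\diam Q)^\ell\|\nabla_\ell u\|_{L^t(Q)},\qquad t\in\{1,p\}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:lower}
Let $u_1,\dots,u_N\in\mathcal C_c^\infty(\R^m)$ have disjoint supports, with $\|\nabla_\ell u_i\|_p\le1$ and $w_i:=\|u_i\|_{L_\nu^q}>0$. Then $\Psi_{Cn}(w)\lesssim d_n(\iota)$ for a bounded embedding $\iota\colon W_p^\ell\to L_\nu^q$. The same holds for $\iota\colon W_0(\Omega)\to L^q_\nu$ if the supports lie in $\Omega$.
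\end{lem}

\begin{proof}
Put $Sx:=\sum x_iu_i$ and $(Rf)_i:=w_i^{1-q}\int f|u_i|^{q-1}\operatorname{sgn}u_i\,\mathrm d\nu$. In the second situation, $S\colon\ell_p\to W_0(\Omega)$ and $R\colon L^q_\nu\to\ell_q$ are contractions with $R\iota S=\Delta_w$. In the first, replace $S$ by $(1-P_\Q)S$, which has norm $\lesssim1$ by \eqref{eq:poincare}. This changes the product by an operator of rank at most $\kappa$. Now apply Lemma~\ref{lem:diag}.
\end{proof}

\subsection{Piecewise polynomial approximation on cubes and annuli}

On a cube $Q$ we use the scaled norm
\[
\|u\|_Q:=\Lambda(Q)^{-\ell/m}\|u\|_{L^p(Q)}+\|\nabla_\ell u\|_{L^p(Q)}.
\]
Let finitely many half-open cubes $Q_i$ with finite measures $\nu_i$ be given. The associated \emph{block operator} is the natural map $T$ from the $\ell_p$-sum of the spaces $W_p^\ell(Q_i)$ to the $\ell_q$-sum of the spaces $L^q_{\nu_i}$.

Subdivide each $Q_i$ into $2^{km}$ congruent cubes $Q$, and let $w^{(k)}$ be the family of all the numbers $\Lambda(Q)^{\alpha/m}\nu_i(Q)^{1/q}$. The entries of $w^{(0)}$ are the \emph{weights} of $T$. Let $\Pi_k$ act as $P_Q$ on each such $Q$, and put $T_0:=\Pi_0$ and $T_k:=\Pi_k-\Pi_{k-1}$. If $k\ge1$ and $Q'$ is the parent of $Q$, then \eqref{eq:poincare} gives
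\[
\sup_Q|T_ku|=\sup_Q|P_Q(u-P_{Q'}u)|\lesssim\Lambda(Q)^{\alpha/m}\|\nabla_\ell u\|_{L^p(Q')}.
\]
For $k=0$ the bound is $\Lambda(Q)^{\alpha/m}\|u\|_Q$. Expanding in monomials rescaled to $Q$ shows, for any sign of $\alpha$, that
\begin{equation}\label{eq:level}
T_k\text{ is a sum of $\kappa$ operators that factor through }\Delta_{w^{(k)}}.
\end{equation}
Also, $\Pi_ku\to u$ uniformly if $u$ is uniformly continuous.

\begin{lem}\label{lem:block}
If $\alpha>0$, a block operator $T$ with weights $w$ satisfies $d_n(T)\lesssim\|w\|_{(n)}$.
\end{lem}

\begin{proof}
By the Sobolev embedding theorem and scaling, the $i$-th block has norm $\lesssim w_i$. This settles cases (I) and (II). In case (III) it allows us to keep only the $M_n$ blocks of largest weight. Since $r\ge q$, we have $\|w^{(k)}\|_r\le2^{-k\alpha}\|w\|_r$, and $T=\sum T_k$ in norm. Put $n_k:=\lfloor(1-2^{-\alpha})2^{-k\alpha}n\rfloor$. Then \eqref{eq:level} and \eqref{eq:diag} yield
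\[
d_n(T)\le\sum_kd_{n_k}(T_k)\lesssim n^{-\theta/2}\|w\|_r\sum_k2^{-k\alpha(1-\theta/2)}\lesssim\|w\|_{(n)}.\qedhere
\]
\end{proof}

The next lemma explains the two types of cells.

\begin{lem}\label{lem:annulus}
Let $\alpha>0$, let $\nu$ be finite, let $A$ be a dyadic annulus and let $F\subset A$ be Borel. The embedding $W_0(2A)\to L^q_{\nu|_F}$ is a sum of $\lesssim1$ operators, each factoring through a block operator with parameters $(m,\ell)$ or $(1,1)$. The blocks can be assigned cells contained in $2A$, forming an almost disjoint family, such that the weight of each block is $\lesssim$ the weight of its cell.
\end{lem}

\begin{proof}
If $A=B(z,R)$, cover it by $\lesssim1$ disjoint cubes $Q$ of diameter $R/4$ meeting $A$. Use the measures $\nu|_{F\cap Q}$ and the concentric cells of radius $R/2$. Friedrichs' inequality gives $\|u\|_Q\lesssim\|u\|$, as required.

Otherwise we may assume $A=A(0;2^a,2^b)$. Let $u\in W_0(2A)$, and for $j\in\Z$ put
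\[
B_j:=B(0,2^j),\qquad G_j:=B_j\setminus B_{j-1},\qquad
g_j:=\frac{2^{jm/p}}{\Lambda(B_j)}\int_{B_j}|\nabla_\ell u|\,\mathrm d\Lambda .
\]
Up to a constant, $g_j$ is at most the $L^p(G_j)$-norm of the Hardy--Littlewood maximal function of $|\nabla_\ell u|$. Hence $\sum g_j^p\lesssim\|u\|^p$. Write $P_{B_j}u=\sum_{|\gamma|<\ell}c_{\gamma,j}x^\gamma$. By \eqref{eq:poincare} with $t=1$,
\begin{equation}\label{eq:coeff}
|c_{\gamma,j}-c_{\gamma,j-1}|\lesssim2^{j(\alpha-|\gamma|)}g_j .
\end{equation}
Moreover, $c_{\gamma,j}=0$ for $j<a$, and $c_{\gamma,j}\to0$ as $j\to\infty$. Sum \eqref{eq:coeff} from below if $|\gamma|<\alpha$, and from above if $|\gamma|>\alpha$. Young's convolution inequality then shows that
\[
g_j^*:=\sum_{|\gamma|\ne\alpha}2^{j(|\gamma|-\alpha)}|c_{\gamma,j}|\qquad\text{satisfies}\qquad\sum_j(g_j^*)^p\lesssim\|u\|^p.
\]
Let $H_j:=\sum_{|\gamma|=\alpha}c_{\gamma,j}x^\gamma$, which is zero if $\alpha\notin\N$. Then
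\begin{equation}\label{eq:two}
\one_Fu=\sum_{a<j\le b}\one_{F\cap G_j}(u-H_j)+\sum_{|\gamma|=\alpha}\ \sum_{a<j\le b}c_{\gamma,j}x^\gamma\one_{F\cap G_j}.
\end{equation}

\emph{The first sum.} Cover $G_j$ by $\lesssim1$ disjoint cubes $Q$ of diameter $2^{j-4}$ that meet $G_j$, and give them the measures $\nu|_{F\cap G_j\cap Q}$. The concentric cells of radius $2^{j-3}$ lie in $A(0;2^{j-2},2^{j+1})\subset2A$. They are almost disjoint, and their weights dominate those of the cubes. Write
\[
u-H_j=(u-P_Qu)+P_Q(u-P_{B_j}u)+(P_{B_j}u-H_j).
\]
Since $Q\subset B_{j+1}$, \eqref{eq:poincare} and \eqref{eq:coeff} give
\[
\|u-H_j\|_Q\lesssim\|\nabla_\ell u\|_{L^p(Q)}+g_{j+1}+g_j^*.
\]
The $p$-th powers sum over $j$ and $Q$ to $\lesssim\|u\|^p$. This is the required factorisation.

\emph{The second sum.} Fix $\gamma$ with $|\gamma|=\alpha$. Let $f$ be the piecewise linear function on $\R$ with $f(j)=c_{\gamma,j}$ for $a<j\le b$ and $f(j)=0$ at all other integers. H\"older's inequality gives $g_j\lesssim2^{-(j-b)m(1-1/p)}\|u\|$ for $j>b$, so $|c_{\gamma,b}|\lesssim\|u\|$ by \eqref{eq:coeff}. Using \eqref{eq:coeff} again, together with $c_{\gamma,a-1}=0$, we get $\|f'\|_p\lesssim\|u\|$. Hardy's inequality now gives $\|f/D\|_p\lesssim\|u\|$, where $D(t):=\dist(t,\{a,b+1\})$.

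Partition $(a,b]$ into the maximal dyadic intervals $I=(i,i+L]$, $L\ge1$, for which $L=1$ or $(i-2L,i+3L]\subset(a,b]$. The triple $(i-L,i+2L)$ lies in $(a-1,b+1)$, and $1+D\asymp L$ on it. Triples that meet thus have comparable lengths, so the triples are almost disjoint. Moreover,
\[
\sum_I\bigl(L^{-1}\|f\|_{L^p(I)}+\|f'\|_{L^p(I)}\bigr)^p\lesssim\|u\|^p.
\]
Let $\mu:=\sum_{a<j\le b}\bigl(\int_{G_j}|x|^\varrho\,\mathrm d\nu\bigr)\delta_j$. The map $h\mapsto\sum_jh(j)x^\gamma\one_{F\cap G_j}$ is a contraction from $L_\mu^q$ to $L_\nu^q$. So the $\gamma$-term of \eqref{eq:two} factors through the block operator with parameters $(1,1)$ given by the intervals $I$ and the measures $\mu|_I$. The weight of $I$ is $L^{1-1/p}\mu(I)^{1/q}$. This is exactly the weight of the cell $A(0;2^{i-L},2^{i+2L})\subset2A$.
\end{proof}

\subsection{Two-sided estimates for Kolmogorov diameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
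\emph{Lower bound.} By Lemma~\ref{lem:lower}, it suffices to find in each cell a test function $u$ for which $\|u\|_{L^q_\nu}/\|\nabla_\ell u\|_p$ is $\gtrsim$ the weight of the cell. For type (a), take a rescaled bump function equal to $1$ on $B(z,R)$.

For type (b), let $z=0$. Choose $\chi\in\mathcal C_c^\infty(-L,2L)$ equal to $1$ on $[0,L]$, with derivatives of orders $1,\dots,\ell$ bounded by $C/L$. Put $u_i(x):=x_i^\alpha\chi(\log_2(|x|/R))$. Since $x_i^\alpha$ is a polynomial of degree less than $\ell$, we have $|\nabla_\ell u_i|\lesssim L^{-1}|x|^{-m/p}$. Hence $\|\nabla_\ell u_i\|_p\lesssim L^{1/p-1}$. As $\sum_i|x_i|^\varrho\asymp|x|^\varrho$, one of $u_1,\dots,u_m$ has the required property.

\emph{Upper bound.} By extension, it suffices to treat $\iota$ on $W_0(\Omega)$ with $\Omega=(-1,2)^m$. Assume $\mathfrak P_n<\infty$, and let $\sigma$ be the supremum of the $n$-th largest weight over all disjoint families of cells. Then $\psi_n\sigma\le\mathfrak P_n$ by \eqref{eq:psi}.

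Fix $t>\sigma$, and call an annulus bad if it contains a cell of weight greater than $t$. Any cell inside a ball of radius $R_0$ has weight $\lesssim R_0^\alpha\nu(\Q)^{1/q}$; for type (b) this uses $L2^{-L\alpha}\lesssim1$. So Proposition~\ref{prop:cover} applies. It yields \eqref{eq:split} with $F=\Omega$, with $\operatorname{rank}S\lesssim n$ and with all $2A_i$ good.

Apply Lemma~\ref{lem:annulus} to each pair $(A_i,F_i)$. All the resulting cells together form an almost disjoint family, and all have weight at most $t$. Since the $F_i$ are disjoint and $\sum\|E_iu\|^p\lesssim\|u\|^p$, the factorisations for different $i$ can be combined. Sorting the blocks, we write $\iota-S$ as a sum of $\lesssim1$ operators, each factoring through a block operator whose cells are disjoint. Lemma~\ref{lem:block} and \eqref{eq:psi} give
\[
d_{Cn}(\iota)\lesssim\psi_nt+\mathfrak P_n.
\]
Now let $t\searrow\sigma$.
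\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound follows from Lemma~\ref{lem:lower}. For the upper bound, note that $\sup_xe(B(x,R))\to0$ as $R\to0$. Indeed, unit vectors of $W_0(\Omega)$ supported in shrinking balls tend to zero in $L^p$, hence weakly in the reflexive space $W_0(\Omega)$, and $\iota$ is compact.

Let $\sigma_N$ be the supremum of $\min_ie(A_i)$ over all choices of $N$ disjoint annuli. For $t>\sigma_N$, call $A$ bad if $e(A)>t$. Proposition~\ref{prop:cover} yields \eqref{eq:split} with $F=\Omega$ and with $\lesssim N$ annuli satisfying $e(2A_i)\le t$. We call this the \emph{decomposition at level $t$}.

In cases (I) and (II), take $N=n$. H\"older's inequality gives $d_{Cn}(\iota)\le\|\iota-S\|\lesssim\psi_nt$. Since $\psi_n\sigma_n\le\mathfrak E_n$, these cases are proved. Assume from now on that we are in case (III).

\emph{Step 1: from annuli to open sets.} We claim that for some constant $C_1$ and all $t>\sigma_N$, a disjoint family of open sets $V$ with $e(V)>C_1t$ has at most $C_1N$ members.

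Let $u_k\in\mathcal C_c^\infty(\Omega)$ be unit vectors with disjoint supports, and use the decomposition at level $t$. For fixed $i$, each $\one_{F_i}u_k$ lies within $t\|E_iu_k\|$ of one subspace of $L^q_\nu$ of dimension at most $4\kappa$. Now $4\kappa+1$ disjointly supported unit vectors cannot all have distance less than $1/(4\kappa+1)$ from such a subspace. Otherwise the unit sphere of their span would have $d_{4\kappa}<1$, which is impossible by (F1), as the span is a $1$-complemented copy of $\ell_q^{4\kappa+1}$. Hence
\[
\|\one_{F_i}u_k\|_{L^q_\nu}\le(4\kappa+1)\,t\,\|E_iu_k\|
\]
for all but at most $4\kappa$ indices $k$. After discarding $\lesssim N$ indices, this holds for every $i$. Since $q\ge p$, the remaining functions satisfy $\|u_k\|_{L^q_\nu}\lesssim t$. The claim follows.

\emph{Step 2: a superadditive function.} Fix $\eps>\mathfrak E_n$, and put $M:=M_n$ and $\eta:=C_1\eps$. By the definition of $\mathfrak E_n$, we have $\sigma_N<\eps(M/N)^{1/r}$ for $n\le N\le M$. Take the decomposition at level $t:=\eps(M/n)^{1/r}$. The pairs $(U,F)=(\Omega\cap2A_i,F_i)$ form \emph{generation} $0$.

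For open $U$ define
\[
\Phi(U):=\sup\sum_k(e(V_k)/\eta)^r,
\]
where the supremum is over finite disjoint families of open sets $V_k\subset U$ with $e(V_k)>\eta$. This function is monotone and superadditive. If $\Phi(U)=0$, then $e(U)\le\eta$. Otherwise $\Phi(U)\ge(e(U)/\eta)^r>1$.

Consider disjoint open sets with $t\ge e(V_1)\ge e(V_2)\ge\dots>\eta$. By Step 1 there are at most $C_1M$ of them, and $(e(V_k)/\eta)^r\lesssim M/k$; for $k\le2C_1n$ the latter follows from $e(V_k)\le t$. As generation $0$ is almost disjoint, the sum of $\Phi(U)$ over it is at most $\Phi_0:=CM\log(2M)$.

\emph{Step 3: iteration.} Fix an integer $K\ge2$. A pair $(U,F)$ with $\Phi(U)=0$ is left unchanged. If $\Phi(U)>0$, call $A$ bad when $\Phi(A\cap U)>\Phi(U)/K$. Proposition~\ref{prop:cover} applies with $K$ in place of $n$. Lemma~\ref{lem:local}, applied to $U$, then produces $\lesssim K$ pairs $(U',F')$ of the next generation, with $\Phi(U')\le\Phi(U)/K$. The operator $S_U$ in \eqref{eq:split} has rank $\lesssim K$ and norm $\lesssim e(U)\le\eta\Phi(U)^{1/r}$. The process ends at a generation $J\le1+\log\Phi_0/\log K$.

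In generation $j$, the sets $F$ are disjoint and $\sum\Phi(U)\le C^j\Phi_0$. The composed localisation maps into the $\ell_p$-sum of the spaces $W_0(U)$ have norm at most $C^{j+1}$. Thus
\[
\iota=S+\sum_{j=0}^J(S_j+S_j'),\qquad\operatorname{rank}S\lesssim n,
\]
where $S_j$ collects the operators $S_U$ of generation $j$, and $S'_j$ collects the pairs with $\Phi(U)=0$. We have $\|S_j'\|\le C^{j+1}\eta$.

By means of an Auerbach basis of its range, $S_U$ factors through a diagonal operator with $\lesssim K$ entries equal to $K^2\|S_U\|$. So $S_j$ factors through some $\Delta_w$ with $\|w\|_r\le C^{j+1}K^3\eta\Phi_0^{1/r}$. Apply \eqref{eq:diag} to each $S_j$ with index $\lfloor n/(J+1)\rfloor$. Since $M^{1/r}\asymp n^{\theta/2}$, we obtain
\[
d_{Cn}(\iota)\le C^{J+1}K^3\eps\log(2n).
\]
Choose $K:=\lceil2e^{\sqrt{\log n}}\rceil$, so that $J\lesssim1+\sqrt{\log n}$, and let $\eps\searrow\mathfrak E_n$. The last assertion of the theorem is shown by the following example.
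\end{proof}

\begin{example}\label{ex:log}
Let $m=p=2$, $\ell=1$, $q>2$, $\Omega=(0,1)^2$ and $\nu=\Lambda|_\Omega$. Then $\varrho=0$ and $r=q$. The Gagliardo--Nirenberg inequality $\|u\|_q\lesssim\|u\|_2^{2/q}\|\nabla u\|_2^{1-2/q}$ and H\"older's inequality give $e(U)^q\lesssim\Lambda(U\cap\Omega)$. Hence $\mathfrak E_n\lesssim n^{-1/2}$.

Take an orthonormal basis of compactly supported $\mathcal C^2$ wavelets \cite{Me}. For each large $k$, there are $\asymp4^k$ wavelets $\phi_{k,i}$ of scale $2^{-k}$ supported in $\Omega$. The map $x\mapsto\sum2^{-k}x_{k,i}\phi_{k,i}$ is bounded from $\ell_2$ to $W_0(\Omega)$. The map $f\mapsto(2^{k(1-2/q)}\langle f,\phi_{k,i}\rangle)$ is bounded from $L^q$ to $\ell_q$, by interpolation between $q=2$ and $q=\infty$. So every finite section of a diagonal operator with weights $w_j\asymp j^{-1/q}$ factors through $\iota$. Lemma~\ref{lem:diag} gives $d_n(\iota)\gtrsim n^{-1/2}(\log n)^{1/q}$.
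\end{example}

\subsection{Upper and lower approximation orders}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
In this proof constants may depend on $\nu$. If $\varrho>0$, then $\beta_\nu(s)\le m(1-s)$ on $(0,1]$ gives $s_\varrho<1$, so the hypothesis holds.

Consider the single block $(\Q,\nu)$. Then $\tau$ is the union of the families $w^{(k)}$. By hypothesis there are $s,\eps>0$ with $1/(qs)>1/q-1/p$ and $\|w^{(k)}\|_{qs}\lesssim2^{-\eps k}$. By \eqref{eq:level}, $\|T_k\|\lesssim2^{-\eps k}$. Thus $\iota:=\sum T_k$ is compact, and it extends the identity on $\mathcal C^\infty(\overline\Q)$. For $K\in\N$, Lemma~\ref{lem:diag} gives
\[
d_{2\kappa Kn}(\iota)\lesssim K\Psi_n(\tau)+2^{-\eps K}.
\]

Conversely, the balls of radius $2\diam Q$ concentric with the cubes $Q\in\mathcal D_k$ are almost disjoint. Using bump functions and Lemma~\ref{lem:lower}, we split each $w^{(k)}$ into $\lesssim1$ families with $\Psi_{Cn}\lesssim d_n(\iota)$. Treat all levels $k\ge K$ as one further family. Then \eqref{eq:merge} gives
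\[
\Psi_{CKn}(\tau)\lesssim K\bigl(d_n(\iota)+2^{-\eps K}\bigr).
\]
Take $K:=\lceil\log^2(2n)\rceil$. Since both sequences are non-increasing, $\log d_n(\iota)/\log n$ and $\log\Psi_n(\tau)/\log n$ have the same limit inferior and the same limit superior. In case (II) we have $\Psi_n(\tau)=\tau_n$, and passing to the counting function of $\tau$ shows that the limit inferior is $-1/(q\underline h)$.

It remains to compute the limit superior. If $\beta_\nu(s)<\varrho s$, then $\sum_{Q\in\mathcal D}\mathfrak J(Q)^s$ converges. If this series converges, then $\beta_\nu(s')<\varrho s'$ for all $s'>s$, because $\max_{\mathcal D_k}\mathfrak J$ decays exponentially. Hence $s_\varrho$ is its exponent of convergence, and
\[
\limsup_{n\to\infty}\frac{\log\tau_n}{\log n}=-\omega.
\]
This settles case (II). Case (I) follows from \eqref{eq:psi} and $\omega>1/r$. In case (III), up to a factor $\lesssim\log(2n)$, the number $\Psi_n(\tau)$ equals
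\[
\max_{n\le N\le M_n}(N/M_n)^{1/r}\tau_N.
\]
Its upper exponent is at most the larger of the two endpoint values $\theta(1/q-1/2)-\omega$ and $-q\omega/2$. Both values are also lower bounds: take $N$ along a sequence with $\log\tau_N/\log N\to-\omega$, and choose $n=N$ or $n=\lceil N^{2/q}\rceil$. Finally, $\theta(1/q-1/2)=1/q-1/\max\{p,2\}$.
\end{proof}

\section{Application to polyharmonic operators}\label{sec:poly}

\subsection{General setup and eigenvalue counting}

Let $p=q=2$, let $\Omega$ be a bounded open set, and assume that $\iota\colon H_0^\ell(\Omega)=W_0(\Omega)\to L_\nu^2$ is compact. As in \cite{KN1}, the polyharmonic operator $T_\nu:=\iota^*\iota$ is determined by
\[
\int\nabla_\ell(T_\nu u)\cdot\nabla_\ell v\,\mathrm d\Lambda=\int uv\,\mathrm d\nu,\qquad u,v\in H_0^\ell(\Omega).
\]
By the min--max principle, its eigenvalues $\lambda_1^\nu\ge\lambda_2^\nu\ge\dots$ satisfy $\lambda_{n+1}^\nu=d_n(\iota)^2$. The number $e(A)^2$ is the largest eigenvalue of the same problem on $A\cap\Omega$. For $x>0$, let $N(x):=\card\{n:\lambda_n^\nu>x\}$, and let $P(x)$ be the largest number of disjoint annuli $A$ with $e(A)^2>x$.

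\begin{thm}\label{thm:poly}
There is $C=C(m,\ell)$ such that for all such $\Omega$ and $\nu$, and all $x>0$,
\[
P(x)\le N(x)\le C\,P(x/C).
\]
\end{thm}

\begin{proof}
Test functions on disjoint annuli are orthogonal for both quadratic forms, so the min--max principle gives $P(x)\le N(x)$. For $n:=P(x)+1$ we have $\mathfrak E_n^2\le x$, and Theorem~\ref{thm:general} gives $N(C^2x)\le C(P(x)+1)$. This suffices if $P(x)\ge1$. If $P(x)=0$, a ball containing $\Omega$ shows that $N(x)=0$.
\end{proof}

\begin{rem}
For Schr\"odinger operators in dimension $m\ge3$, two-sided eigenvalue estimates by counting cubes are due to Fefferman and Phong \cite{Fe} and to Kerman and Sawyer \cite{KS}. For $2\ell<m$, Nursultanov and Rozenblum \cite{NR} estimate the spectrum of $(-\Delta)^\ell-\nu$ below a strictly negative level from both sides, using an Otelbaev function. Theorem~\ref{thm:poly} corresponds to the level zero on a bounded domain, and it includes $2\ell\ge m$.
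\end{rem}

\subsection{Spectral dimensions}

\begin{cor}
Let $\nu\ne0$ be finite and compactly supported in $\Omega=(0,1)^m$, and assume $s_{2\ell-m}<\infty$. Then, with $\underline h$ taken for $\varrho=2\ell-m$,
\[
\liminf_{x\searrow0}\frac{\log N(x)}{-\log x}=\underline h,\qquad
\limsup_{x\searrow0}\frac{\log N(x)}{-\log x}=s_{2\ell-m}.
\]
In particular, the limit exists if and only if $\underline h=s_{2\ell-m}$.
\end{cor}

\begin{proof}
Multiplication by a cut-off function equal to $1$ near the support of $\nu$ shows that the diameters for $H_0^\ell(\Omega)$ and $W_2^\ell$ agree up to constants depending on $\nu$. Apply case (II) of Theorem~\ref{thm:orders} and pass to the counting function.
\end{proof}

For $\ell=1$ and $m\ge2$, these two exponents are the lower and upper spectral dimensions of the Kre\u{\i}n--Feller operator studied in \cite{KN3}. There the upper dimension is determined and the lower one is enclosed between two bounds. The corollary gives its exact value.

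\end{document}
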